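\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\reel{{\rm Re}}
\def\Herm{{\rm Herm}}
\def\interior{{\rm Int}}
\newcommand{\bigL}{\mathop{\mathrm{Lex}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}

\begin{document}

\title{Finite noncommutative ordered spaces: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isocone in a $C^*$-algebra plays the part of the cone of non-decreasing functions on an ordered space. Besnard proved that every finite-dimensional isocone is a lexicographic sum of isocones of matrix algebras, and that among these algebras only $M_2(\CC)$ has non-trivial ones. We give a short and self-contained proof of both statements, using only the spectral theorem and elementary linear algebra. The main point is that, in a projective space of dimension at least two, every point is the intersection of two lines which meet a given non-empty open set.
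\end{abstract}

\section{Introduction}

The causal structure of a well-behaved spacetime can be read off from the real functions which never decrease along future-directed causal curves. This suggests describing causality in noncommutative geometry by a distinguished cone of observables. Besnard introduced such cones in \cite{bes1} under the name of isocones. A related approach, which starts from a Dirac operator, is due to Franco and Eckstein \cite{FE}.

The isocones of finite-dimensional $C^*$-algebras were classified in \cite{bes2}. This result is the basis of the study of almost-commutative manifolds in \cite{BB}, and it is reviewed in \cite{roads}. Both papers refer to \cite{bes2} for the proof, and we know of no other. That proof attaches an order to the spectrum of a generic element of the cone and shows that, in a matrix algebra, this ``inner ordering'' does not depend on the element. Halmos' two subspaces theorem \cite{halmos}, a distributivity result for orthomodular lattices and a study of Hasse diagrams then settle the case of $M_3(\CC)$, and an induction gives the larger matrix algebras. Direct sums come last: two summands are treated case by case, and the general case is reduced to this one.

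We will see that none of this machinery is needed. The projections in an isocone form a lattice, and in $M_n(\CC)$ this lattice contains an open set of points of projective space. For $n\ge 3$ such a set generates all subspaces, so the isocone is trivial. For a direct sum, each projection which ought to be in the cone is obtained by an explicit lattice formula.

Several ingredients are Besnard's, although we prove everything we use. The decomposition into spectral projections comes from \cite{bes1}. The lattice property is in \cite[section 5.3]{bes2}, where it is extracted from a complete spectral analysis of $tp+(1-t)q$; we keep only the two ends of the spectrum. Lemma \ref{sep} is a streamlined form of the argument for two summands in \cite[section 5.5]{bes2}, and our last step, like his, is modelled on the Kakutani--Stone theorem. What we add is the projective argument, and the use of meets of non-commuting projections to treat all the summands at once. The geometric idea is itself an old one: it is how ideal points are adjoined to a region of space in the classical foundations of projective geometry.

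Section 2 contains the definitions and the two families of examples which occur in the classification. Section 3 proves that there are no others. In section 4 we record two by-products of the proof.

Let us fix some notations. Throughout, $P$ is a finite set and
$$A=\bigoplus_{x\in P}M_{n_x}(\CC).$$
Every finite-dimensional $C^*$-algebra is of this form. The self-adjoint parts of $A$ and $M_n(\CC)$ are $\reel(A)$ and $\Herm(n)$, and interiors are taken in these real vector spaces. We write $a_x=\pi_x(a)$ for the components of $a\in A$, and identify scalars with multiples of the unit. If $a$ is self-adjoint, $\min(a)$ and $\max(a)$ are its extreme eigenvalues, and $E_t(a)$ is its spectral projection for the eigenvalues $>t$. The span of vectors $\xi,\eta,\ldots$ is $[\xi,\eta,\ldots]$, and $p_W$ is the orthogonal projection on a subspace $W$. For projections $p,q$, commuting or not, $p\vee q$ and $p\wedge q$ are the projections on the sum and on the intersection of their ranges. In $A$, functional calculus, $\vee$ and $\wedge$ are all computed componentwise.

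\section{Isocones and lexicographic sums}

\begin{definition}
An \emph{isocone} of $A$ is a subset $I$ of $\reel(A)$ such that:
\begin{enumerate}
\item\label{const} $I$ contains the real constants,
\item\label{sum} $I+I\subset I$,
\item\label{calc} $f(a)\in I$ whenever $a\in I$ and $f:\RR\to\RR$ is continuous and non-decreasing,
\item\label{dense} $I-I$ is dense in $\reel(A)$,
\item\label{closed} $I$ is closed.
\end{enumerate}
If only \ref{const}--\ref{dense} are assumed, we call $I$ a \emph{quasi-isocone}.
\end{definition}

This is the ``ultraweak'' definition of \cite{bes2}. Its equivalence with the ``weak'' one is checked in the remark after lemma \ref{lattice}. The isocone $\reel(A)$ is called trivial.

Quasi-isocones are a convenience: if $I$ is a quasi-isocone of $A$, it is immediate that $\pi_x(I)$ is a quasi-isocone of $M_{n_x}(\CC)$. Note also that a quasi-isocone is a convex cone which spans the finite-dimensional space $\reel(A)$. Hence \emph{its interior is non-empty and dense in it}.

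The first family of examples comes from \cite{bes1}. Let $S$ be the $2$-sphere of rank one projections in $M_2(\CC)$. A subset of $S$ is geodesically convex if it contains the shortest arc between any two of its points which are not antipodal.

\begin{propo}\label{m2}
The isocones of $M_2(\CC)$ are the sets $I_K=\RR_+K+\RR 1$, where $K\subset S$ is compact, geodesically convex and has non-empty interior in $S$ (the case $K=S$ is allowed).
\end{propo}
\begin{proof}
On a set of at most two real numbers, a non-decreasing function agrees with an affine function of non-negative slope. So axiom \ref{calc} holds for every convex cone in $\Herm(2)$ which contains the constants. The isocones are therefore the sets $C+\RR 1$, where $C$ is a closed convex cone with non-empty interior in the space of traceless hermitian matrices. The map $p\mapsto p-\frac12$ identifies $S$ with a sphere centered at the origin of this space. The three conditions on $C$ then become the three conditions on its intersection $K$ with the sphere.
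\end{proof}

The second family comes from \cite{bes2}. Let $\preceq$ be a partial order on $P$, with strict part $\prec$, and for each $x$ let $I_x$ be a quasi-isocone of $M_{n_x}(\CC)$. Their \emph{lexicographic sum} is
$$\bigL_{x\in P}I_x=\Big\{a\in\bigoplus_{x\in P}I_x\ \Big|\ x\prec y\Rightarrow\max(a_x)\le\min(a_y)\Big\}.$$

\begin{propo}\label{lex}
The set $L=\bigL_{x\in P}I_x$ is a quasi-isocone, and $\pi_x(L)=I_x$. It is closed if and only if all the $I_x$ are closed.
\end{propo}
\begin{proof}
Axioms \ref{const}--\ref{calc} hold because $\max$ is subadditive, $\min$ is superadditive, and both commute with non-decreasing functions. Choose $c_x\in\interior(I_x)$ of operator norm $<1/2$, and let $h(x)$ be the number of elements strictly below $x$. Then $(c_x+h(x))_{x\in P}$ satisfies the defining inequalities strictly, so it is interior to $L$. This gives axiom \ref{dense}. If the $I_x$ are closed, then clearly so is $L$.

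Now fix $x$. For $c\in\Herm(n_x)$, let $g(c)\in\reel(A)$ have component $c$ at $x$, $\max(c)$ at each $y\succ x$, and $\min(c)$ elsewhere. It satisfies the defining inequalities, so $g(c)\in L$ if and only if $c\in I_x$. Thus $\pi_x(L)=I_x$. Since $g$ is continuous, $I_x=g^{-1}(L)$ is closed when $L$ is.
\end{proof}

\section{Finite-dimensional isocones}

\subsection{Overview}

Our aim is to show that every isocone of $A$ is a lexicographic sum, whose terms are trivial except possibly in the summands $M_2(\CC)$. We use two tools, given in subsection \ref{tools}: the projections in the cone are stable under $\vee$ and $\wedge$, and an eigenvector of an interior element can be moved throughout an open set. Since a non-empty open subset of a finite-dimensional vector space contains a basis, these tools produce many projections. We apply them inside one summand in subsection \ref{matrix}, and between different summands in subsection \ref{classif}.

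\subsection{Projections and eigenvectors}\label{tools}

\begin{lemma}\label{lattice}
Let $I$ be a quasi-isocone of $A$.
\begin{enumerate}
\item[(i)] An element $a\in\reel(A)$ is in $I$ if and only if $E_t(a)\in I$ for all $t\in\RR$.
\item[(ii)] If $p,q\in I$ are projections, then $p\vee q\in I$ and $p\wedge q\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\lambda_1<\ldots<\lambda_m$ be the distinct eigenvalues of $a$. On this finite set, the indicator function of $(t,+\infty)$ agrees with a continuous non-decreasing function. So $a\in I$ implies $E_t(a)\in I$. The converse follows from
$$a=\lambda_1+\sum_{i<m}(\lambda_{i+1}-\lambda_i)E_{\lambda_i}(a).$$

(ii) We have $\langle\xi,(p+q)\xi\rangle=\|p\xi\|^2+\|q\xi\|^2$. Hence $0\le p+q\le 2$, the kernel of $p+q$ is the intersection of the kernels of $p$ and $q$, and the kernel of $2-(p+q)$ is the intersection of their ranges. So $p\vee q=E_0(p+q)$, and $p\wedge q=E_t(p+q)$ for $t<2$ close enough to $2$.
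\end{proof}

\noindent\underline{Remark}: In the definition of a weak isocone, axiom \ref{calc} is replaced by stability under non-negative multiples and under the operations $\sup(a,b)=\frac12(a+b+|a-b|)$ and $\inf(a,b)=\frac12(a+b-|a-b|)$ for commuting $a,b$. If such a cone contains $a$, it contains
$$\inf(\sup(a,\lambda_i),\lambda_{i+1})=\lambda_i+(\lambda_{i+1}-\lambda_i)E_{\lambda_i}(a),$$
hence $E_{\lambda_i}(a)$, hence $f(a)=f(\lambda_1)+\sum_{i<m}(f(\lambda_{i+1})-f(\lambda_i))E_{\lambda_i}(a)$ for non-decreasing $f$. Conversely, for commuting $a,b$, the map $E_t$ sends $\sup(a,b)$ to $E_t(a)\vee E_t(b)$ and $\inf(a,b)$ to $E_t(a)\wedge E_t(b)$, so isocones are weak isocones by the lemma. The two definitions therefore agree in $A$.

\begin{lemma}\label{move}
Let $\lambda$ be an eigenvalue of $c\in\Herm(n)$, and let $\epsilon>0$. There is a non-empty open set $U\subset\CC^n\setminus\{0\}$ such that, for each $\xi\in U$, some unitary conjugate $c'$ of $c$ satisfies $c'\xi=\lambda\xi$ and $\|c'-c\|<\epsilon$.
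\end{lemma}
\begin{proof}
Take an orthonormal basis $(e_1,\ldots,e_n)$ with $ce_1=\lambda e_1$. For $\xi$ near $e_1$, the Gram--Schmidt process turns $(\xi,e_2,\ldots,e_n)$ into an orthonormal basis $(u_\xi e_1,\ldots,u_\xi e_n)$. The unitary $u_\xi$ so defined sends $e_1$ to $\xi/\|\xi\|$, and it tends to $1$ as $\xi\to e_1$. Put $c'=u_\xi cu_\xi^*$, and let $U$ be a small ball around $e_1$.
\end{proof}

\subsection{Matrix algebras}\label{matrix}

\begin{theorem}\label{trivial}
If $n\ne 2$, the only quasi-isocone of $M_n(\CC)$ is $\Herm(n)$.
\end{theorem}
\begin{proof}
The case $n=1$ is axiom \ref{const}. Let $n\ge 3$, let $I$ be a quasi-isocone, and take $c\in\interior(I)$. Adding a small positive multiple of the projection on an eigenvector for $\max(c)$, we may assume that the eigenvalue $\max(c)$ is simple. Apply lemma \ref{move} to this eigenvalue, with $\epsilon$ so small that all the $c'$ are in $I$. For $\xi\in U$, the line $[\xi]$ is the eigenspace of $c'$ for its largest eigenvalue, so $p_{[\xi]}\in I$ by lemma \ref{lattice}(i).

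It follows that \emph{$p_W\in I$ for every subspace $W$ which meets $U$}. Indeed, $W\cap U$ is open in $W$, so it contains a basis $(\xi_i)$ of $W$, and $p_W=\bigvee_ip_{[\xi_i]}$.

Now let $v$ be any non-zero vector. As $n\ge 3$ and $U$ lies in no proper subspace, we can choose $\xi\in U\setminus[v]$ and then $\eta\in U\setminus[v,\xi]$. The planes $[v,\xi]$ and $[v,\eta]$ are distinct and both meet $U$, so
$$p_{[v]}=p_{[v,\xi]}\wedge p_{[v,\eta]}\in I.$$
By taking sums, $I$ contains every projection. Lemma \ref{lattice}(i) gives $I=\Herm(n)$.
\end{proof}

\subsection{The classification}\label{classif}

Let $I$ be a quasi-isocone of $A$. Following \cite{bes2}, we define a relation on $P$ by
\begin{equation}\label{order}
x\prec y\iff x\ne y\ \mbox{ and }\ \max(a_x)\le\min(a_y)\mbox{ for all }a\in I.
\end{equation}
If $x\prec y$ and $y\prec x$, then $a_x$ and $a_y$ are the same scalar for each $a\in I$, contrary to axiom \ref{dense}. So if $x\prec y\prec z$, then $x\ne z$, and $x\prec z$ because $\min(a_y)\le\max(a_y)$. Thus $\prec$ is the strict part of a partial order $\preceq$.

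\begin{lemma}\label{sep}
If $x\not\preceq y$, there is a projection $r^{xy}\in I$ with $r^{xy}_x=1$ and $r^{xy}_y=0$.
\end{lemma}
\begin{proof}
We have $x\ne y$, and there are $a\in I$ and $t\in\RR$ with $\max(a_x)>t>\min(a_y)$. This is an open condition, so we may take $a\in\interior(I)$. Apply lemma \ref{move} to $a_x$ and to $a_y$ with $\epsilon$ small, and leave the other components of $a$ unchanged. We get non-empty open sets $U\subset\CC^{n_x}$ and $V\subset\CC^{n_y}$ such that, for each $(\xi,\eta)\in U\times V$, some $a'\in I$ satisfies
$$a'_x\xi=\max(a_x)\xi,\qquad a'_y\eta=\min(a_y)\eta.$$
The projection $p^{\xi\eta}=E_t(a')$ is in $I$. Its $x$-component fixes $\xi$ and its $y$-component annihilates $\eta$. Choose bases $B\subset U$ of $\CC^{n_x}$ and $B'\subset V$ of $\CC^{n_y}$, and put
$$r^{xy}=\bigvee_{\xi\in B}\ \bigwedge_{\eta\in B'}p^{\xi\eta}\ \in I.$$
For each $\xi\in B$, the $x$-component of the inner meet fixes $\xi$. Its $y$-component annihilates all of $B'$, so it is zero. Hence $r^{xy}_x=1$ and $r^{xy}_y=0$.
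\end{proof}

\begin{theorem}[Besnard]\label{main}
Let $I$ be an isocone of $A=\bigoplus_{x\in P}M_{n_x}(\CC)$, put $I_x=\pi_x(I)$, and order $P$ by (\ref{order}). Then
$$I=\bigL_{x\in P}I_x.$$
Each $I_x$ is an isocone. It is $\Herm(n_x)$ if $n_x\ne2$, and one of the cones $I_K$ if $n_x=2$. Conversely, every lexicographic sum of such cones is an isocone of $A$.
\end{theorem}
\begin{proof}
The inclusion $I\subset\bigL_{x\in P}I_x$ holds by definition. For the other one, let $b\in\bigL_{x\in P}I_x$ and $t\in\RR$. By lemma \ref{lattice}(i), it is enough to show that $p=E_t(b)$ is in $I$.

Let $x$ be such that $p_x\ne0$. Choose $a\in I$ with $a_x=b_x$, and put
$$q^x=E_t(a)\wedge\bigwedge_{y\,:\,x\not\preceq y}r^{xy}\ \in I,$$
an empty meet being $1$. Then $q^x_x=p_x$, and $q^x_y=0$ if $x\not\preceq y$. In the remaining case $x\prec y$, we have $t<\max(b_x)\le\min(b_y)$, so $p_y=1$. Hence $q^x\le p$, with equality in the component $x$. It follows that
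$$p=\bigvee_{x\,:\,p_x\ne0}q^x\ \in I,$$
an empty join being $0$. This proves that $I=\bigL_{x\in P}I_x$.

The $I_x$ are closed by proposition \ref{lex}, which also gives the converse. They are described by theorem \ref{trivial} and proposition \ref{m2}.
\end{proof}

\noindent\underline{Remark}: The decomposition is unique. A lexicographic sum $L$ determines its terms by proposition \ref{lex}. If $x\not\preceq y$, then $L$ contains the element equal to $1$ at each $z\succeq x$ and to $0$ elsewhere, so (\ref{order}) gives back the order from which $L$ was built.

\section{Conclusion and outlook}

The proof gives a geometric reason for the special role of $M_2(\CC)$. In a projective line, joining and intersecting never produce a new point. In a projective plane, they produce every point from an arbitrarily small open set.

It also uses less than the hypotheses provide. First, axiom \ref{closed} played no part in theorem \ref{trivial} or in the equality $I=\bigL_{x\in P}I_x$. By proposition \ref{lex}, this axiom therefore follows from the other four when $A$ has no summand $M_2(\CC)$.

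Second, the proofs of these two statements use the scalars only through the spectral theorem, the Gram--Schmidt process and the basic properties of bases, one summand at a time. All of these are available over $\RR$ and over $\HH$, with scalars acting on the right. Both statements thus hold, with the same proofs, for $\bigoplus_xM_{n_x}({\mathbb K}_x)$ with ${\mathbb K}_x\in\{\RR,\CC,\HH\}$. This extension was announced without proof in \cite{BB} and \cite{roads}. For example, the isocones of the standard model algebra $\CC\oplus\HH\oplus M_3(\CC)$ correspond exactly to the partial orders on its three summands.

It would be natural to try the argument of theorem \ref{trivial} in the octonionic plane, since the Albert algebra is the case left undecided in \cite{roads}. We do not pursue this here. Infinite-dimensional algebras will need other ideas, because their spectral projections need not belong to the algebra and their isocones need not have interior points.

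\end{document}
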